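\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bell}{\mathrm{Bell}}
\newcommand{\CHSH}{\mathrm{CHSH}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Incompatibility vs. non-locality: the optimal constant]{Measurement incompatibility vs. Bell non-locality:\\the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Incompatible quantum measurements do not always allow for a Bell violation. We determine exactly how incompatible $N$ dichotomic measurements can be while remaining Bell-local: the largest possible value of their compatibility norm is $\sqrt{N/2}$, for every $N\geq 2$. Above this value, two of the measurements violate the CHSH inequality. At this value, noisy anticommuting observables admit a local model for all shared states and all POVMs of the other party. The model comes from a sharp version of the Khintchine inequality in the convex order. We also find the best constant achievable with a single correlation game, and show that incompatibility and non-locality are equivalent only for pairs of dichotomic measurements.
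\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum theory contains measurements which cannot be performed together, and correlations which cannot be explained by local hidden variables. The second phenomenon needs the first: a party whose measurements are compatible never sees a Bell violation. Wolf, Perez-Garcia and Fernandez \cite{WPF} proved the converse for two dichotomic measurements, using only the CHSH inequality. The converse fails in general \cite{QBHB,HQB}, already for three dichotomic qubit measurements \cite{BV}, although for qubits it is restored by adding more parties \cite{PGQ}.

Loulidi and Nechita \cite{LN} made the bipartite question quantitative. They fix Alice's dichotomic observables $A=(A_1,\dots,A_N)$ and compare two tensor norms. The first is the compatibility norm $\|A\|_c$ of \cite{BJN,BN22}, whose inverse is the visibility at which the measurements become compatible. The second is the best bias $\|A\|_M$ that Alice can reach in a correlation game $M$ of classical bias $\beta(M)$. For an invertible $N\times N$ matrix $M$, their main result is
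\begin{equation}\label{eq:LN}
\frac{\|A\|_M}{\beta(M)}\leq\|A\|_c\leq\Big(\beta(M)\max_{x,y}|(M^{-1})_{yx}|\Big)\frac{\|A\|_M}{\beta(M)}.
\end{equation}
They show that the constant in parentheses is at least $\sqrt{N/2}$, and that it equals $1$ only for variants of CHSH. They ask for which games the two norms coincide, and what happens for inequalities with marginal terms and for measurements with more outcomes.

The present paper gives the optimal comparison, in the setting where
\begin{center}
\boxed{\emph{every bipartite Bell inequality is allowed.}}
\end{center}
Two things have to be done:
\begin{itemize}
\item to show that every $N$-tuple with $\|A\|_c>\sqrt{N/2}$ violates a Bell inequality;
\item to build a local model, valid for all states and all POVMs of Bob, for an $N$-tuple with $\|A\|_c=\sqrt{N/2}$.
\end{itemize}

For the first task, the earlier bounds known to us are \eqref{eq:LN} and the estimate $\|A\|_c\leq\sqrt N\max_x\|A_x\|_\infty$ \cite{BN18}. We shall see that the constant in \eqref{eq:LN} is never smaller than a number which is asymptotic to $\sqrt{2N/\pi}$. Our bound uses only pairwise compatibility; relations between the incompatibility of a tuple and that of its subsets were studied, for a different quantifier, in \cite{TKB}.

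For the second task, the closest result is due to Steffinlongo and Renner \cite{SR}. They proved recently that the three Pauli measurements are Bell-local up to visibility $1/\sqrt2$. This is the case $N=3$ of our local model, and they obtain it from the facets of a polytope. To treat all $N$, we extend the sharp Khintchine inequality of Szarek \cite{Sza} to the convex order, building on the spectral proof of that inequality by Lata{\l}a and Oleszkiewicz \cite{LO,KLO}. Convex order comparisons with Gaussian vectors, up to a universal constant, are known (see \cite{ST}); here we need biased signs and the exact constant.

The results are stated in Section \ref{sec:main}. Sections \ref{sec:comp} and \ref{sec:bell} collect the facts we need about compatibility and about Bell inequalities. Section \ref{sec:upper} proves the comparison of norms. Section \ref{sec:signs} contains the convex order inequality, and Section \ref{sec:model} derives the local model from it. Section \ref{sec:char} deals with single games and with more outcomes.

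\section{Main results}\label{sec:main}

Throughout, $A=(A_1,\dots,A_N)$ is a tuple of self-adjoint $d\times d$ matrices, with $d$ arbitrary. If $\|A_x\|_\infty\leq1$, we identify $A_x$ with the POVM $(I\pm A_x)/2$.

\begin{definition}[The compatibility norm]
We let $\|A\|_c$ be the least $t\geq0$ for which there are matrices $G_\epsilon\geq0$, indexed by $\epsilon\in\{\pm1\}^N$, with $\sum_\epsilon G_\epsilon=tI$ and $\sum_\epsilon\epsilon_xG_\epsilon=A_x$ for all $x$.
\end{definition}

Thus $A$ is a tuple of compatible measurements if and only if $\|A\|_c\leq1$.

\begin{definition}[The Bell-locality norms]
A tuple of POVMs is \emph{Bell-local} if the correlations it produces have a local hidden variable model, for every bipartite state and every finite family of POVMs of Bob. We put
$$\|A\|_{\Bell}:=\inf\{t>0: A/t\text{ is a Bell-local tuple of dichotomic measurements}\}.$$
For a real matrix $M$ with $N$ rows and any number of columns, we put
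$$\|A\|_M:=\sup_{B'}\lambda_{\max}\Big[\sum_{x,y}M_{xy}A_x\otimes B'_y\Big],\qquad\beta(M):=\max_{a\in\{\pm1\}^N}\sum_y\Big|\sum_xM_{xy}a_x\Big|,$$
where the $B'_y$ are self-adjoint contractions of any size. Finally, with $M_{\CHSH}=\frac12\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$, we put
$$\|A\|_{\CHSH}:=\max_{x<y}\|(A_x,A_y)\|_{M_{\CHSH}}.$$
\end{definition}

Our main theorem compares these norms.

\begin{theorem}\label{thm:main}
Let $N\geq2$. For every $N$-tuple $A$,
$$\|A\|_{\CHSH}\leq\|A\|_{\Bell}\leq\|A\|_c\leq\sqrt{\frac N2}\,\|A\|_{\CHSH}.$$
If $\Gamma=(\Gamma_1,\dots,\Gamma_N)$ consists of anticommuting self-adjoint unitaries, then
$$\|\Gamma\|_{\CHSH}=\|\Gamma\|_{\Bell}=\sqrt2,\qquad\|\Gamma\|_c=\sqrt N.$$
In particular, the largest compatibility norm of a Bell-local $N$-tuple of dichotomic measurements is exactly $\sqrt{N/2}$.
\end{theorem}

So, in the worst case, the CHSH tests on pairs detect incompatibility as well as all Bell inequalities together. The theorem also says that $N$ pairwise compatible dichotomic measurements become jointly compatible at visibility $\sqrt{2/N}$, and that this value is optimal.

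The equality $\|\Gamma\|_{\Bell}=\sqrt2$ rests on the following probabilistic statement.

\begin{theorem}\label{thm:signs}
Let $X$ be a finitely supported random vector in $\R^N$, of Euclidean norm at most $1/\sqrt2$. Then $X$ can be coupled with a vector $\epsilon\in\{\pm1\}^N$ having independent coordinates in such a way that $\E[\epsilon\,|\,X]=X$. For $N\geq2$, the radius $1/\sqrt2$ is optimal.
\end{theorem}

Taking $X=\pm u/\sqrt2$ with equal probabilities, for a unit vector $u$, one recovers Szarek's inequality $\E|u\cdot\epsilon|\geq1/\sqrt2$.

Next, we return to a single game, as in \eqref{eq:LN}, and answer the question of \cite{LN} on the equality of norms. Let $\lambda_N:=\E|\epsilon_1+\dots+\epsilon_N|$ for independent uniform signs. One has $\lambda_2=1$, $\lambda_N>\sqrt{N/2}$ for $N\geq3$, and $\lambda_N\sim\sqrt{2N/\pi}$.

\begin{theorem}\label{thm:game}
Let $N\geq2$. The least $C$ for which some game $M\neq0$ satisfies $\|A\|_c\leq C\|A\|_M/\beta(M)$ for all $A$ is $\lambda_N$. Moreover, $\|\cdot\|_M=\|\cdot\|_c$ if and only if $N=2$ and $M$ is a split CHSH game, that is, its non-zero columns are $s_i(1,1)^\top$ and $t_j(1,-1)^\top$ with $\sum_i|s_i|=\sum_j|t_j|=1/2$.
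\end{theorem}

The last result allows any numbers of outcomes. The case of two non-dichotomic measurements is mentioned as open in \cite{BV}.

\begin{theorem}\label{thm:outcomes}
Let $N\geq2$ and $k_1,\dots,k_N\geq2$. Every Bell-local tuple of POVMs with $k_1,\dots,k_N$ outcomes is compatible if and only if $N=2$ and $k_1=k_2=2$.
\end{theorem}

\section{Compatibility of dichotomic measurements}\label{sec:comp}

We recall here the dual description of the compatibility norm, which is due to Bluhm and Nechita \cite{BN18,BN22}, together with its short proof. For a tuple $B$ and $t\in\R^N$, write $B(t):=\sum_xt_xB_x$.

\begin{definition}
A tuple $B$ of self-adjoint matrices is a \emph{witness} if $\|B(\epsilon)\|_\infty\leq1$ for all $\epsilon\in\{\pm1\}^N$.
\end{definition}

\begin{lemma}\label{lem:dual}
We have $\|A\|_c=\sup\lambda_{\max}\big[\sum_xA_x\otimes B_x\big]$, the supremum being over all witnesses $B$.
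\end{lemma}

\begin{proof}
If $t$ and $G$ are as in the definition of $\|A\|_c$, then $\sum_xA_x\otimes B_x=\sum_\epsilon G_\epsilon\otimes B(\epsilon)\leq tI$.

Conversely, let $\|A\|_c>1$. Then $(I,A)$ lies outside the closed convex cone formed by the tuples $\sum_\epsilon(1,\epsilon)\otimes G_\epsilon$ with $G_\epsilon\geq0$. By separation, there are self-adjoint $\rho,Y_1,\dots,Y_N$ with $Y(\epsilon)\leq\rho$ for all $\epsilon$ and $\Tr\rho<\sum_x\Tr A_xY_x$. Averaging over $\epsilon$ gives $\rho\geq0$. After a small perturbation and a rescaling, we may assume $\rho>0$ and $\Tr\rho=1$. Then $B_x=(\rho^{-1/2}Y_x\rho^{-1/2})^\top$ is a witness. In the unit vector $(\rho^{1/2}\otimes I)\sum_i|ii\rangle$, the expectation of $\sum_xA_x\otimes B_x$ is $\sum_x\Tr A_xY_x>1$. We conclude by homogeneity.
\end{proof}

The following example is well known, see \cite{KHF,BN18}.

\begin{lemma}\label{lem:clifford}
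If $\Gamma_1,\dots,\Gamma_N$ are anticommuting self-adjoint unitaries, then $\|\Gamma\|_c=\sqrt N$.
\end{lemma}

\begin{proof}
We have $\Gamma(t)^2=|t|^2I$. For the upper bound, take $G_\epsilon=2^{-N}(\sqrt NI+\Gamma(\epsilon))$. For the lower bound, take the witness $B_x=\Gamma_x^\top/\sqrt N$ and the maximally entangled state.
\end{proof}

\section{The norms associated to Bell inequalities}\label{sec:bell}

Local correlations form a closed convex set, stable under relabelling of the outcomes. Hence the Bell-local dichotomic tuples form a closed, convex, symmetric set. It contains the compatible tuples, since Alice's part of a local model is provided by the outcome of the joint measurement. Therefore $\|\cdot\|_{\Bell}$ is a norm, and for every game $M$,\footnote{We use only the variational definition of $\|A\|_M$. The expression $\lambda_{\max}[\sum_y|\sum_xM_{xy}A_x|]$ given for it in \cite{LN} is in general only an upper bound. For $M=I_2$, $A_1=\sigma_X/2$ and $A_2=\operatorname{diag}(1,0)$ it equals $3/2$, whereas $\pm A_1\leq\operatorname{diag}(1/4,1)$ shows that $\|A\|_M\leq5/4$.}
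\begin{equation}\label{eq:easy}
\|A\|_M\leq\beta(M)\|A\|_{\Bell}\leq\beta(M)\|A\|_c.
\end{equation}

For pairs, the three norms agree.

\begin{proposition}[\cite{WPF,LN}]\label{prop:pairs}
We have $\|A\|_{\CHSH}=\max_{x<y}\|(A_x,A_y)\|_c$.
\end{proposition}

\begin{proof}
Since $\beta(M_{\CHSH})=1$, one inequality follows from \eqref{eq:easy}. For the other, let $(B_1,B_2)$ be a witness and let Bob use the contractions $B_1\pm B_2$. The CHSH operator is then $A_x\otimes B_1+A_y\otimes B_2$, and Lemma \ref{lem:dual} applies.
\end{proof}

Our local models will be built from a standard criterion \cite{Fine}, which is also the starting point of \cite{SR}. Let $P(a,b|x,y)$ be the observed probabilities, and let $\lambda=(\lambda_x)_x$ range over the lists containing one outcome for each measurement of Alice.

\begin{lemma}\label{lem:fine}
Suppose that for each $y$ there is a probability distribution $\pi_y(b,\lambda)$ such that $\pi_y(\lambda_x=a,\,b)=P(a,b|x,y)$, and that the law of $\lambda$ under $\pi_y$ does not depend on $y$. Then $P$ is local.
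\end{lemma}

\begin{proof}
The players share $\lambda$. Alice answers $\lambda_x$, and Bob answers $b$ with probability $\pi_y(b|\lambda)$.
\end{proof}

\section{The relation between non-locality and incompatibility}\label{sec:upper}

The first two inequalities of Theorem \ref{thm:main} follow from \eqref{eq:easy}. In this section we prove the third. By Proposition \ref{prop:pairs} and homogeneity, it is equivalent to the next statement.

\begin{theorem}\label{thm:upper}
If $N\geq2$ dichotomic measurements $A_1,\dots,A_N$ are pairwise compatible, then $\|A\|_c\leq\sqrt{N/2}$.
\end{theorem}

The case $N=2$ is trivial, so let $N\geq3$. Fix a witness $B$ and put
$$W=\sum_xA_x\otimes B_x,\quad\Lambda=\sum_xA_x^2\otimes B_x^2,\quad T=\sum_xA_x^2\otimes I,\quad S=I\otimes\sum_xB_x^2.$$
The operators $T$ and $S$ commute, and $0\leq T\leq N$. Averaging $B(\epsilon)^2\leq I$ over $\epsilon$ gives $0\leq S\leq1$. By Lemma \ref{lem:dual}, we have to show that $W\leq\sqrt{N/2}$.

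Compatibility will enter through the Kadison--Schwarz inequality: for a POVM $(G_i)$ and arbitrary matrices $Z_i$, the operator $Z=\sum_iG_i\otimes Z_i$ satisfies $Z^*Z\leq\sum_iG_i\otimes Z_i^*Z_i$.

\begin{lemma}\label{lem:square}
We have
\begin{equation}\label{eq:sq1}
2W^2+(N-4)\Lambda\leq T+2(N-1)S-2TS.
\end{equation}
If $N=3$, we also have
\begin{equation}\label{eq:sq2}
W^2+\Lambda\leq3-S.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square gives
\begin{equation}\label{eq:expand}
2W^2=2\Lambda+\sum_{x<y}\{A_x,A_y\}\otimes\{B_x,B_y\}+\sum_{x<y}[A_x,A_y]\otimes[B_x,B_y].
\end{equation}
Average the positive operator $A(\epsilon)^2\otimes(I-B(\epsilon)^2)$ over uniform signs. This yields
$$\sum_{x<y}\{A_x,A_y\}\otimes\{B_x,B_y\}\leq T(1-S).$$

Now let $(G_{ab})_{a,b=\pm1}$ be a joint POVM for $A_x$ and $A_y$. The Kadison--Schwarz inequality with the scalars $Z_{ab}=a\pm ib$ gives $\pm i[A_x,A_y]\leq2-A_x^2-A_y^2$. Also, $\pm i[B_x,B_y]\leq B_x^2+B_y^2$ holds for any self-adjoint matrices. Whenever $\pm X\leq U$ and $\pm Y\leq V$, one has $\pm X\otimes Y\leq U\otimes V$; to see this, add $(U+X)\otimes(V\mp Y)\geq0$ and $(U-X)\otimes(V\pm Y)\geq0$. Hence the last sum in \eqref{eq:expand} is at most
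$$\sum_{x<y}(2-A_x^2-A_y^2)\otimes(B_x^2+B_y^2)=2(N-1)S-(N-2)\Lambda-TS.$$
Inserting the two bounds in \eqref{eq:expand} proves \eqref{eq:sq1}.

Finally, let $N=3$ and $\{x,y,z\}=\{1,2,3\}$. Averaging $B(\epsilon)^2\leq I$ over $\epsilon_z$ gives $(aB_x+bB_y)^2\leq I-B_z^2$ for all signs $a,b$. The Kadison--Schwarz inequality with $Z_{ab}=aB_x+bB_y$ therefore gives
$$(A_x\otimes B_x+A_y\otimes B_y)^2\leq I\otimes(I-B_z^2).$$
Summing over the three pairs, we obtain \eqref{eq:sq2}.
\end{proof}

The next lemma is an instance of the maximality of the operator geometric mean \cite{Ando}.

\begin{lemma}\label{lem:mean}
We have $W\leq(TS)^{1/2}$.
\end{lemma}

\begin{proof}
The block matrix $\left[\begin{smallmatrix}T&W\\W&S\end{smallmatrix}\right]$ is the sum of the positive matrices $V_x^*V_x$, where $V_x=[\,A_x\otimes I\ \ I\otimes B_x\,]$. Put $T'=T+s$ with $s>0$. The Schur complement gives $WT'^{-1}W\leq S$, that is, $(T'^{-1/2}WT'^{-1/2})^2\leq T'^{-1}S$. Since the square root is operator monotone, $T'^{-1/2}WT'^{-1/2}\leq(T'^{-1}S)^{1/2}$. Thus $W\leq(T'S)^{1/2}$, and we let $s\to0$.
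\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose that $\kappa W^2\leq F$, where $\kappa>0$ and $F$ is a polynomial in $T$ and $S$. Then $W\leq(F/\kappa)^{1/2}$ by operator monotonicity. Take a convex combination with Lemma \ref{lem:mean}, and use the concavity of the square root on the commuting operators $F$ and $TS$:
\begin{equation}\label{eq:mix}
W\leq\frac{\kappa}{\kappa+1}\Big(\frac F\kappa\Big)^{1/2}+\frac1{\kappa+1}(TS)^{1/2}\leq\Big(\frac{F+TS}{\kappa+1}\Big)^{1/2}.
\end{equation}

Let $N\geq4$. Since $W^2\leq N\Lambda$, inequality \eqref{eq:sq1} allows us to take $\kappa=(3N-4)/N$ and $F=T+2(N-1)S-2TS$. Then $\kappa+1=4(N-1)/N$ and
$$F+TS=2(N-1)-(2N-2-T)(1-S)\leq2(N-1).$$
So \eqref{eq:mix} gives $W\leq\sqrt{N/2}$.

Let $N=3$. Adding \eqref{eq:sq1} and \eqref{eq:sq2} allows us to take $\kappa=3$ and $F=3+T+3S-2TS$. Then $F+TS=6-(3-T)(1-S)\leq6$, and \eqref{eq:mix} gives $W\leq\sqrt{3/2}$.
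\end{proof}

\section{The Khintchine inequality in the convex order}\label{sec:signs}

This section is devoted to Theorem \ref{thm:signs}. We consider the largest radius for which the theorem holds, and extract from it a critical convex function. We then show that no such function exists below $1/\sqrt2$.

For $m\in(-1,1)^N$, let $\mu_m(\epsilon)=\prod_x(1+m_x\epsilon_x)/2$ be the product measure on $\{\pm1\}^N$ with mean $m$, and let $\E_m$ be the corresponding expectation.

\begin{definition}
An \emph{ensemble} is a finite family $(p_b,v_b)$ with $p_b>0$, $\sum_bp_b=1$ and $v_b\in(-1,1)^N$. Its mean is $m=\sum_bp_bv_b$. It is \emph{realizable} if there are numbers $\pi(b,\epsilon)\geq0$ such that
\begin{equation}\label{eq:real}
\sum_b\pi(b,\epsilon)=\mu_m(\epsilon),\qquad\sum_\epsilon\pi(b,\epsilon)=p_b,\qquad\sum_\epsilon\pi(b,\epsilon)\,\epsilon=p_bv_b.
\end{equation}
\end{definition}

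We must show that all ensembles in the ball of radius $1/\sqrt2$ are realizable. By the finite case of Strassen's theorem \cite{Str}, an ensemble is realizable if and only if
\begin{equation}\label{eq:cx}
\sum_bp_bf(v_b)\leq\E_mf\qquad\text{for all convex }f:\R^N\to\R.
\end{equation}
Indeed, necessity is Jensen's inequality. For sufficiency, let $\pi\geq0$ range over the solutions of the first equation in \eqref{eq:real}. The families $\big(\sum_\epsilon\pi(b,\epsilon)(1,\epsilon)\big)_b$ form a compact convex set, whose support function at a family of affine functions $(\ell_b)$ is $\E_m\max_b\ell_b$. By \eqref{eq:cx}, this set contains $(p_b(1,v_b))_b$.

The optimality of the radius follows from \eqref{eq:cx}: take $f(z)=|z_1+z_2|$ and two equally likely points $\pm(s,s,0,\dots,0)$, which forces $|s|\leq1/2$.

\subsection{A critical configuration}

We first dispose of ensembles with small variance.

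\begin{lemma}\label{lem:small}
There is $\omega_N>0$ such that every ensemble in the ball of radius $1/\sqrt2$ with $\sum_bp_b|v_b-m|^2\leq\omega_N$ is realizable.
\end{lemma}

\begin{proof}
The numbers $\pi(b,\epsilon)=p_b\big(\mu_{v_b}(\epsilon)+\mu_m(\epsilon)-\sum_{b'}p_{b'}\mu_{v_{b'}}(\epsilon)\big)$ satisfy \eqref{eq:real}. On the ball, the map $v\mapsto\mu_v(\epsilon)$ is Lipschitz and bounded below by a positive constant. Hence $\pi\geq0$ if $\omega_N$ is small enough.
\end{proof}

Let $\eta$ be the supremum of the radii $\eta'\leq1/\sqrt2$ such that all ensembles in the closed ball of radius $\eta'$ are realizable. By Lemma \ref{lem:small}, $\eta>0$. By continuity in \eqref{eq:cx}, all ensembles in the closed ball of radius $\eta$ are realizable. \emph{For the rest of the section we assume that $\eta<1/\sqrt2$}, and we look for a contradiction.

\begin{proposition}\label{prop:critical}
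There are finitely many unit vectors $u_b$, not all equal, positive probabilities $p_b$ and positive numbers $r_b$ with the following properties. Put
$$n=\sum_bp_bu_b,\qquad m=\eta n,\qquad\ell_b(z)=r_b(u_b\cdot z-\eta),\qquad f=\max_b\ell_b.$$
\begin{enumerate}
\item The function $f$ is orthogonal in $L^2(\mu_m)$ to all affine functions.
\item The ensemble $(p_b,\eta u_b)$ has a realization $\pi$, and $f(\epsilon)=\ell_b(\epsilon)$ whenever $\pi(b,\epsilon)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta<\eta'\leq1/\sqrt2$, and let $\mathbb B$ be the closed ball of radius $\eta'$. Some ensemble in $\mathbb B$, of mean $m'$, violates \eqref{eq:cx} for some convex function $g$. Its variance is at most $\eta'^2-|m'|^2$, so Lemma \ref{lem:small} gives $\eta'^2-|m'|^2>\omega_N$.

The concave envelope of $g|_{\mathbb B}$ has a supporting affine function at the interior point $m'$. Subtract this function from $g$. Then $g\leq0$ on $\mathbb B$, and $\E_{m'}g<0$. The envelope now vanishes at $m'$ and is attained by compactness. By Carath\'eodory's theorem, $m'$ is therefore a convex combination of $N+1$ zeros of $g$ in $\mathbb B$, not necessarily distinct.

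Let $v$ be such a zero and let $t$ be a subgradient of $g$ at $v$, so that $g(z)\geq t\cdot(z-v)$ for all $z$. We have $t\neq0$, because $\E_{m'}g<0$. Since $g\leq0$ on $\mathbb B$, it follows that $v=\eta't/|t|$. We thus obtain $N+1$ unit vectors $u_b$, probabilities $p_b\geq0$ and numbers $r_b>0$ such that
$$m'=\eta'\sum_bp_bu_b,\qquad\E_{m'}\max_br_b(u_b\cdot\epsilon-\eta')<0.$$

Normalize so that $\max_br_b=1$, and let $\eta'\downarrow\eta$ along a sequence for which all the data converge. In the limit we have $\E_mf\leq0$ and $\eta^2-|m|^2\geq\omega_N$, so $|n|<1$. The function $f$ is positive at some vertex of the cube, because $\|u_b\|_1\geq1>\eta$. If some $r_b$ vanished, we would have $f\geq0$, and so $\E_mf>0$. Hence all the $r_b$ are positive. Discard the indices with $p_b=0$; this can only decrease $f$. Since $|n|<1$, the remaining $u_b$ are not all equal.

For positive probabilities $p'_b$ and unit vectors $u'_b$, apply \eqref{eq:cx} to the ensemble $(p'_b,\eta u'_b)$, whose mean we now call $m'$:
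\begin{equation}\label{eq:perturb}
\E_{m'}f\geq\sum_bp'_b\,\ell_b(\eta u'_b)=-\frac\eta2\sum_bp'_br_b|u'_b-u_b|^2.
\end{equation}
In particular $\E_mf=0$. So \eqref{eq:perturb} is an equality at $(p,u)$, where its right-hand side has zero derivative. It follows that the gradient of $m'\mapsto\E_{m'}f$ at $m$ is orthogonal to all the hyperplanes $u_b^\perp$ and to all the differences $u_{b'}-u_b$. These span $\R^N$, since $u_b\cdot(u_{b'}-u_b)\neq0$ when $u_{b'}\neq u_b$. The coordinates of the gradient are $\E_m[f\,(\epsilon_x-m_x)]/(1-m_x^2)$, and (1) follows.

A realization $\pi$ exists by the choice of $\eta$. Under $\pi$, the non-negative variable $f(\epsilon)-\ell_b(\epsilon)$ has mean $\E_mf-\sum_bp_b\ell_b(\eta u_b)=0$. This proves (2).
\end{proof}

We shall average inequalities over the index $b$, and the weights have to be chosen with care. Put $a_b=1-u_b\cdot n>0$.

\begin{lemma}\label{lem:weights}
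There are numbers $k_b>0$ and $\varrho>0$ with $\sum_bp_bk_b=1$ such that $w=\sum_bp_bk_bu_b$ satisfies $|w|<1$ and
$$a_b(1-u_b\cdot w)=\varrho k_b,\qquad\varrho\leq(1-|n|^2)(1-|w|^2),\qquad0<1-n\cdot w\leq1-|w|^2.$$
\end{lemma}

\begin{proof}
The matrix with entries $a_b(1-u_b\cdot u_{b'})p_{b'}$ is non-negative. It is irreducible, because the $u_b$ are not all equal. Let $k$ be its Perron vector, normalized as in the statement, and let $\varrho$ be the eigenvalue. This gives the first relation, and $|w|<1$ by strict convexity of the ball.

Put $h_b=1-u_b\cdot w>0$, and
$$\gamma=1-|n|^2,\qquad\delta=1-|w|^2,\qquad\zeta=1-n\cdot w>0.$$
Denote averages with respect to $p$ by a bar. From the definitions and from $ah=\varrho k$,
$$\overline a=\gamma,\qquad\overline h=\zeta,\qquad\overline{ah}=\varrho,\qquad\overline{ah^2}=\varrho\delta,\qquad\overline{a^2h}=\varrho\zeta.$$
The Cauchy--Schwarz inequality $(\overline{ah})^2\leq\overline a\cdot\overline{ah^2}$ gives $\varrho\leq\gamma\delta$.

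Next, $h_b-a_b=u_b\cdot(h_bn-a_bw)$, so $(h_b-a_b)^2\leq|h_bn-a_bw|^2$. After expansion, this reads $\gamma h_b^2+\delta a_b^2\leq2\zeta a_bh_b$. Multiplying by $h_b$ and averaging gives $\gamma\,\overline{h^3}\leq\zeta\delta\varrho$. By Jensen's inequality, $\gamma\zeta^3\leq\zeta\delta\varrho\leq\gamma\zeta\delta^2$, and so $\zeta\leq\delta$.
\end{proof}

\subsection{Two inequalities on the biased cube}

From now on, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the real space $L^2(\mu_m)$. Define the \emph{reflection}
$$(Jg)(\epsilon)=\sqrt{\frac{\mu_m(-\epsilon)}{\mu_m(\epsilon)}}\;g(-\epsilon),\qquad\text{and put}\qquad c=\prod_x\sqrt{1-m_x^2}.$$
The operator $J$ is a self-adjoint involution, and $\langle g,Jg\rangle=c\,2^{-N}\sum_\epsilon g(\epsilon)g(-\epsilon)$. For an affine function $\phi(\epsilon)=t_0+t\cdot\epsilon$, we have
\begin{equation}\label{eq:affine}
\langle\phi,J\phi\rangle=c\,(t_0^2-|t|^2),\qquad\|\phi\|^2\leq(t_0+t\cdot m)^2+|t|^2.
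\end{equation}
With the weights of Lemma \ref{lem:weights}, set
$$\alpha=\sum_b\frac{p_bk_b}{r_b},\qquad R=\sum_bp_bk_br_b,\qquad\ell(z)=\sum_b\frac{p_bk_b}{r_b}\,\ell_b(z)=w\cdot z-\eta.$$
The Cauchy--Schwarz inequality gives $\alpha R\geq1$.

The first inequality below adapts the argument of Lata{\l}a and Oleszkiewicz \cite{LO}. The second one replaces the evenness of a norm, on which their argument relies.

\begin{lemma}\label{lem:two}
We have
$$\alpha\|f\|^2\leq\eta^2\varrho R\qquad\text{and}\qquad c(1-\eta^2)R\leq\alpha\langle f,Jf\rangle-2\langle f,J\ell\rangle.$$
\end{lemma}

\begin{proof}
Let $L=\sum_x(I-E_x)$, where $E_x$ integrates out the coordinate $x$ with respect to $\mu_m$. The functions $\prod_{x\in U}(\epsilon_x-m_x)$ form an orthogonal basis of eigenvectors of $L$, with eigenvalues $|U|$. By Proposition \ref{prop:critical}(1), the function $(L-I)f$ is orthogonal to the affine functions, and $\langle f,(L-I)f\rangle\geq\|f\|^2$.

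Suppose that $\pi(b,\epsilon)>0$. The non-negative function $f-\ell_b$ vanishes at $\epsilon$, so $L(f-\ell_b)(\epsilon)\leq0$. Since $L\ell_b=\ell_b-\ell_b(m)$, we get
$$(L-I)f(\epsilon)\leq-\ell_b(m)=\eta r_ba_b.$$
Multiply this by the function $\alpha f-\ell=\sum_{b'}(p_{b'}k_{b'}/r_{b'})(f-\ell_{b'})\geq0$, and integrate against $\pi$. Conditionally on $b$, that function coincides with $\alpha\ell_b-\ell$, whose conditional mean is $-\ell(\eta u_b)=\eta(1-u_b\cdot w)$. Therefore
$$\alpha\|f\|^2\leq\langle\alpha f-\ell,(L-I)f\rangle\leq\eta^2\sum_bp_br_ba_b(1-u_b\cdot w)=\eta^2\varrho R.$$

For the second inequality, $f-\ell_b\geq0$ and \eqref{eq:affine} give
$$0\leq\langle f-\ell_b,J(f-\ell_b)\rangle=\langle f,Jf\rangle-2\langle f,J\ell_b\rangle-c(1-\eta^2)r_b^2.$$
Sum over $b$ with the weights $p_bk_b/r_b$.
\end{proof}

When $m=0$, the reflection preserves the affine functions. Then $\langle f,J\ell\rangle=0$, and Lemma \ref{lem:two} gives $1-\eta^2\leq\eta^2$ at once. For general $m$ we have to estimate this cross term.

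\begin{lemma}\label{lem:cross}
Let $|m|^2\leq\xi\leq1/2$ and $0<\theta<1$. If $\ell$ is affine and $g$ is orthogonal to all affine functions, then
$$\langle g,Jg\rangle-2\langle g,J\ell\rangle\leq\Big(1+\xi\,\frac{1-\theta}{\theta}\Big)\|g\|^2+\theta\langle\ell,(I-J)\ell\rangle+(1-\theta)\frac{\xi^2}2\|\ell\|^2.$$
\end{lemma}

\begin{proof}
Put $\nu=|m|^2\leq 1/2$. We have
\begin{equation}\label{eq:c}
1-\frac\nu2-\frac{\nu^2}4\leq\sqrt{1-\nu}\leq c\leq e^{-\nu/2}.
\end{equation}
Let $\hat J$ be the compression of $J$ to the space of affine functions, which has dimension $N+1$. Its eigenvalues lie in $[-1,1]$. We claim that $N$ of them are at most $-1+\xi$, and that the remaining one is at least $1-\xi^2/2$.

For the first part, consider the $N$-dimensional space of functions $\phi=t\cdot\epsilon-\frac c{1+c}\,t\cdot m$. By \eqref{eq:affine},
$$\langle\phi,J\phi\rangle+c^2\|\phi\|^2\leq\frac{c^2}{1+c}(t\cdot m)^2-c(1-c)|t|^2\leq\frac{c^2}{1+c}\Big(\nu-\frac1c+c\Big)|t|^2\leq0,$$
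because $1/c-c\geq2\sinh(\nu/2)\geq\nu$. So $N$ eigenvalues are at most $-c^2\leq-1+\xi$.

For the second part, take $\phi=1-m\cdot\epsilon/2$. Then $\langle\phi,J\phi\rangle=c(1-\nu/4)$ and $\|\phi\|^2\leq1-\frac34\nu+\frac14\nu^2$. Moreover,
$$\Big(1-\frac\nu2-\frac{\nu^2}4\Big)\Big(1-\frac\nu4\Big)-\Big(1-\frac{\nu^2}2\Big)\Big(1-\frac{3\nu}4+\frac{\nu^2}4\Big)=\frac{\nu^2}{16}(2-\nu)(1-2\nu)\geq0.$$
With \eqref{eq:c}, this shows that the top eigenvalue is at least $1-\nu^2/2$, and the claim is proved.

Decompose $\ell=\ell_++\ell_-$ along the positive and negative spectral subspaces of $\hat J$. Put $O_\pm=\langle\ell_\pm,(I-J)\ell_\pm\rangle\geq0$. By the claim, $O_+\leq\frac{\xi^2}2\|\ell\|^2$. Also, the component of $J\ell_-$ orthogonal to the affine functions has squared norm $\langle\ell_-,(I-\hat J^2)\ell_-\rangle\leq\xi O_-$.

Applying $J\leq I$ to the vector $g-\ell_+-\theta\ell_-$, we obtain
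$$\langle g,Jg\rangle-2\langle g,J(\ell_++\theta\ell_-)\rangle\leq\|g\|^2+O_++\theta^2O_-.$$
The remaining part of the cross term satisfies
$$-2(1-\theta)\langle g,J\ell_-\rangle\leq2(1-\theta)\|g\|\sqrt{\xi O_-}\leq\xi\,\frac{1-\theta}\theta\|g\|^2+\theta(1-\theta)O_-.$$
Add the two inequalities, and note that $O_++\theta O_-=\theta\langle\ell,(I-J)\ell\rangle+(1-\theta)O_+$.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Put
$$\xi=\frac{|n|^2}2,\qquad\tau=|w|^2,\qquad\theta=\frac{1-\tau}2,\qquad s=1+\xi\,\frac{1-\theta}\theta.$$
Then $|m|^2\leq\xi<1/2$ and $0\leq\tau<1$. Apply Lemma \ref{lem:cross} to $g=\alpha f$ and combine it with Lemma \ref{lem:two}:
$$\big(c(1-\eta^2)-s\eta^2\varrho\big)\,\alpha R\leq\theta\langle\ell,(I-J)\ell\rangle+(1-\theta)\frac{\xi^2}2\|\ell\|^2.$$
The right-hand side is non-negative and $\alpha R\geq1$, so the inequality remains true without the factor $\alpha R$. By \eqref{eq:affine} and Lemma \ref{lem:weights},
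$$\langle\ell,J\ell\rangle=c(\eta^2-\tau),\qquad\|\ell\|^2\leq\eta^2(1-\tau)^2+\tau,\qquad\varrho\leq(1-2\xi)(1-\tau).$$
Hence
$$c\big(1-(1-\theta)\eta^2-\theta\tau\big)\leq s\eta^2(1-2\xi)(1-\tau)+\Big(\theta+(1-\theta)\frac{\xi^2}2\Big)\big(\eta^2(1-\tau)^2+\tau\big).$$
With the other quantities fixed, the left-hand side is strictly decreasing in $\eta^2$ and the right-hand side is non-decreasing. Since $\eta^2<1/2$, we get a strict inequality on replacing $\eta^2$ by $1/2$. Multiplied by $2$, it reads
\begin{equation}\label{eq:final}
cq<(1-2\xi)(1-\tau+\xi+\xi\tau)+\frac12(1-\tau)(1+\tau^2)+\frac{\xi^2}4(1+\tau)(1+\tau^2),
\end{equation}
where $q=\frac32-\frac32\tau+\tau^2\in(0,\frac32]$.

By \eqref{eq:c}, we have $cq\geq(1-\xi/2)q-\frac38\xi^2$. Also, $(1+\tau)(1+\tau^2)\leq1+3\tau$. So the left-hand side of \eqref{eq:final} minus its right-hand side is at least
\begin{multline*}
\frac\xi4+\frac{11}8\xi^2-\frac94\xi\tau+\frac{\tau^2}2+\frac54\xi^2\tau-\frac12\xi\tau^2+\frac{\tau^3}2\\
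=\xi\Big(\tau-\frac12\Big)^2+\frac18\big(11\xi^2-10\xi\tau+4\tau^2\big)+\frac\tau4\big(5\xi^2-6\xi\tau+2\tau^2\big).
\end{multline*}
The two quadratic forms have discriminants $-76$ and $-4$, so this expression is non-negative. This contradicts \eqref{eq:final}. Therefore $\eta=1/\sqrt2$.
\end{proof}

\section{A local model for anticommuting observables}\label{sec:model}

We can now show that the constant of Section \ref{sec:upper} cannot be lowered by using other Bell inequalities.

\begin{theorem}\label{thm:model}
Let $A$ be a tuple with $\|A(t)\|_\infty\leq|t|/\sqrt2$ for all $t\in\R^N$. Then $A$ is Bell-local.
\end{theorem}

\begin{proof}
Fix a bipartite state $\rho$ and POVMs $(F_{b|y})_b$ for Bob. Put $p_{b|y}=\Tr[\rho\,(I\otimes F_{b|y})]$. When $p_{b|y}>0$, let $\rho_{b|y}$ be Alice's conditional state, and put $v_{b|y}=(\Tr[\rho_{b|y}A_x])_x$. The hypothesis gives $|v_{b|y}|\leq1/\sqrt2$. The observed probabilities are
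$$P(a,b|x,y)=p_{b|y}\,\frac{1+a\,(v_{b|y})_x}2.$$
The mean of the ensemble $(p_{b|y},v_{b|y})_b$ is $m=(\Tr[\rho\,(A_x\otimes I)])_x$, which does not depend on $y$. By the result of Section \ref{sec:signs}, each of these ensembles has a realization $\pi_y(b,\epsilon)$. By \eqref{eq:real}, we have $\pi_y(\epsilon_x=a,\,b)=P(a,b|x,y)$, and the law of $\epsilon$ is $\mu_m$ for every $y$. Lemma \ref{lem:fine} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The chain of inequalities follows from \eqref{eq:easy}, Proposition \ref{prop:pairs} and Theorem \ref{thm:upper}. Anticommuting tuples $\Gamma$ exist in dimension $2^{\lfloor N/2\rfloor}$. Lemma \ref{lem:clifford} and Proposition \ref{prop:pairs} give $\|\Gamma\|_c=\sqrt N$ and $\|\Gamma\|_{\CHSH}=\sqrt2$. Since $\|\Gamma(t)\|_\infty=|t|$, Theorem \ref{thm:model} shows that $\Gamma/\sqrt2$ is Bell-local. Hence $\|\Gamma\|_{\Bell}=\sqrt2$.
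\end{proof}

\section{Games and scenarios which characterize incompatibility}\label{sec:char}

Theorem \ref{thm:main} lets Alice choose the game according to her measurements. We first see what is lost when a single game has to serve for all tuples. The number $\lambda_N$ that appears is the projection constant of $\ell_1^N$ \cite{Gru}.

\begin{proof}[Proof of Theorem \ref{thm:game}]
Consider the game $M_{x,\epsilon}=2^{-N}\epsilon_x$, in which Bob's questions are the sign vectors. Its classical bias is $\lambda_N$. Given a witness $B$, Bob can use the contractions $B(\epsilon)$, and the game operator is then $\sum_xA_x\otimes B_x$. By Lemma \ref{lem:dual}, $\|A\|_c\leq\|A\|_M$. So $C=\lambda_N$ is achieved.

For the lower bound, it is enough to use scalar tuples $a\in\R^N$. For these, $\|a\|_c=\|a\|_\infty$ and $\|a\|_M=\|M^\top a\|_1$. The function $t\mapsto\E|t\cdot\epsilon|$ is convex and invariant under signed permutations, so it is at least $\lambda_N\|t\|_1/N$. Apply this to each column of $M$, and let $e_x$ be the canonical basis vectors:
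\begin{equation}\label{eq:scalar}
\beta(M)\geq\sum_y\E\Big|\sum_xM_{xy}\epsilon_x\Big|\geq\frac{\lambda_N}N\sum_{x,y}|M_{xy}|=\frac{\lambda_N}N\sum_x\|e_x\|_M.
\end{equation}
Thus $\|e_x\|_M\leq\beta(M)/\lambda_N$ for some $x$, while $\|e_x\|_c=1$. Hence $C\geq\lambda_N$.

Suppose now that $\|\cdot\|_M=\|\cdot\|_c$. Testing on scalar tuples gives $\beta(M)=\|e_x\|_M=1$. Then \eqref{eq:scalar} gives $\lambda_N\leq1$, so $N=2$, and equality holds throughout \eqref{eq:scalar}. Since $\E|t_1\epsilon_1+t_2\epsilon_2|=\max(|t_1|,|t_2|)$, the two entries of each column have the same modulus. The conditions $\|(1,\pm1)\|_M=1$ then give $\sum_i|s_i|=\sum_j|t_j|=1/2$.

Conversely, in a split CHSH game Bob's observables enter only through the contractions $2\sum_is_iB'_i$ and $2\sum_jt_jB'_j$, and these can be arbitrary. So $\|\cdot\|_M=\|\cdot\|_{M_{\CHSH}}=\|\cdot\|_c$.
\end{proof}

We turn to measurements with more outcomes. Let $E_j=\frac13(I+\cos\frac{2\pi j}3\,\sigma_X+\sin\frac{2\pi j}3\,\sigma_Y)$, for $j=1,2,3$, be the trine POVM.

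\begin{proposition}\label{prop:trine}
The trine POVM and the dichotomic measurement $\sigma_Z/7$ form an incompatible, Bell-local pair.
\end{proposition}

\begin{proof}
The $E_j$ have rank one, so every effect of a joint POVM would be a multiple of some $E_j$. But $\sigma_Z$ is not in the span of the $E_j$. Hence the pair is incompatible.

Fix a state and a POVM of Bob, with outcome probabilities $p_b$ and conditional states $\rho_b$. Put $q_j(b)=\Tr\rho_bE_j\in[0,2/3]$ and $z(b)=\Tr\rho_b\sigma_Z$, and denote averages over $b$ by a bar. The numbers $\overline{q_j}$ and $\overline z$ do not depend on Bob's POVM. The covariances $C_j=\overline{(z-\overline z)q_j}$ sum to zero, and
\begin{equation}\label{eq:cut}
|C_j|\leq2\,\overline{q_j}\leq6\,\overline{q_j(1-q_j)}=6\sum_{i\neq j}\overline{q_iq_j}.
\end{equation}
The three conditions
$$|t|\leq6\,\overline{q_1q_2},\qquad|t+C_2|\leq6\,\overline{q_2q_3},\qquad|t-C_1|\leq6\,\overline{q_3q_1}$$
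define intervals which meet pairwise by \eqref{eq:cut}. So they have a common point $t$. Choose an antisymmetric matrix $\varphi$ with entries in $[-6,6]$ such that
$$\varphi_{12}\,\overline{q_1q_2}=t,\qquad\varphi_{23}\,\overline{q_2q_3}=t+C_2,\qquad\varphi_{31}\,\overline{q_3q_1}=t-C_1.$$
Then $\sum_i\varphi_{ji}\,\overline{q_iq_j}=C_j$ for all $j$. For $a=\pm1$, define
$$\pi(b,a,j)=\frac{p_b\,q_j(b)}2\Big[1+\frac a7\Big(z(b)-\sum_i\varphi_{ji}\,q_i(b)\Big)\Big]\geq0.$$
Summing over $a$ gives $p_bq_j(b)$. Summing over $j$ gives $p_b(1+az(b)/7)/2$, by antisymmetry. Summing over $b$ gives $\overline{q_j}\,(1+a\overline z/7)/2$, which does not depend on Bob's POVM. Lemma \ref{lem:fine} applies with $\lambda=(a,j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outcomes}]
For two dichotomic measurements, Bell-locality implies compatibility by Proposition \ref{prop:pairs}. If $N\geq3$, the tuple $\Gamma/\sqrt2$ is Bell-local and incompatible. If $N=2$ and some $k_x\geq3$, use Proposition \ref{prop:trine}. In both cases, additional outcomes are given the zero effect.
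\end{proof}

\section{Conclusion}

For dichotomic measurements in arbitrary dimension, the gap between incompatibility and bipartite non-locality is now known exactly. The best constant is $\sqrt{N/2}$ when all Bell inequalities are available, and the CHSH inequalities already achieve it. The best constant for one fixed correlation game is $\E|\epsilon_1+\dots+\epsilon_N|$. The two notions coincide only for two measurements with two outcomes each.

Two refinements are not addressed here. Our extremal tuples act in dimension $2^{\lfloor N/2\rfloor}$, and we have not determined the optimal constant in smaller dimensions. For measurements with more than two outcomes, Theorem \ref{thm:outcomes} shows that there is a gap but does not give its exact size.

\end{document}
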